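\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mR}{{\mathbb R}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\gog}{{\mathfrak g}}
\newcommand{\goh}{{\mathfrak h}}
\newcommand{\gok}{{\mathfrak k}}
\newcommand{\gop}{{\mathfrak p}}
\newcommand{\goa}{{\mathfrak a}}
\newcommand{\gol}{{\mathfrak l}}
\newcommand{\gos}{{\mathfrak s}}
\newcommand{\got}{{\mathfrak t}}
\newcommand{\goz}{{\mathfrak z}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\sqrt{-1}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\comm}{comm}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
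\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\val}{val}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Small commutators in real and $p$-adic semisimple groups]{Small commutators in real and $p$-adic\\ semisimple Lie groups and Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a real or $p$-adic Lie group with semisimple Lie algebra $\gog$. Every element near the identity is a short product of commutators, and one may ask when a single commutator is enough and how large its entries have to be. Call a map \emph{open at a point} if it sends neighbourhoods of that point to neighbourhoods of its image. Got\^o \cite{G} proved that a compact connected semisimple real group consists of commutators. D'Andrea and Maffei \cite{DM} found the local counterpart: for such a group, the maps
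$$\Comm_G(X,Y)=XYX^{-1}Y^{-1},\qquad \comm_\gog(x,y)=[x,y]$$
are open at $(\id,\id)$ and at $(0,0)$ respectively.

Without compactness, even the surjectivity of $\comm_\gog$ has remained undecided. Brown \cite{Br} proved it for split algebras, from which it follows that two brackets always suffice over $\mR$. Akhiezer \cite{Ak} proved it for all real simple algebras except $\su_{m,n}$ (with $m>1$ or $n>1$), $\so_{n,n+2}$ (with $n$ odd or $n=2$), $\so^*_{4n+2}$ and $\mathfrak e_{6(-14)}$, and left these cases open. Whether a finite-dimensional simple Lie algebra can need two brackets is part of \cite[Question 6.4]{GKP}. Recently Jang \cite{J} gave an element of reduced trace zero which is not a commutator, in a division algebra built from iterated Laurent series; we know of no earlier example over a local field.

For $p$-adic groups, Hui and Larsen \cite[Corollary 3.3]{HL} showed that products of \emph{two} commutators of small elements cover a neighbourhood of the identity. Single commutators in $\mathrm{SL}_n$ and $\mathrm{PSL}_n$ over local rings are studied in \cite{AGKS}, under conditions on the residue field.

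In this paper we settle the openness problem for all semisimple groups over local fields of characteristic zero, complex groups being regarded as real ones. \emph{The map $\Comm_G$ is open at $(\id,\id)$ if and only if either $G$ is $p$-adic, or $G$ is real and $\gog$ has no simple ideal isomorphic to one of}
\begin{equation}\label{list}
\su_{m,n}\quad(m>n\ge1),\qquad \so^*_{4n+2}\quad(n\ge1),\qquad \mathfrak e_{6(-14)}.
\end{equation}
These are the Hermitian algebras \emph{of non-tube type}. The same condition is equivalent to the openness of $\comm_\gog$, and also to its surjectivity, so that all the cases left in \cite{Ak} are decided. When it holds, commutators of elements of sizes at most $r$ and $s$ fill a ball whose radius is a constant times $rs$, which is the best possible order.

The smallest exception can be checked by hand. Let $h$ be the Hermitian form $|v_1|^2+|v_2|^2-|v_3|^2$. The three eigenvalues of $x\in\su_{2,1}$ are permuted by $\lambda\mapsto-\bar\lambda$, so $x$ has an eigenvector $v$ with purely imaginary eigenvalue, and then $h([x,y]v,v)=0$ for all $y$. But $z=\im\,\mathrm{diag}(1,1,-2)$ satisfies $h(zv,v)\ne0$ for all $v\ne0$. Hence $z$ is not a bracket.

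In Section \ref{real} we prove openness for real algebras without ideals of non-tube type. As in \cite{DM,Ak}, we move a given element into the orthogonal of a Cartan subalgebra by means of a compact group. We use a form of Jacobi's method, which was applied to compact algebras in \cite{W,MN,Kr}. Openness for many of these algebras can also be read off from the proofs in \cite{Ak,Kr}.

In Section \ref{image} we determine the image of $\comm_\gog$ for every real semisimple algebra: an element is a bracket exactly when it is orthogonal to some Cartan subalgebra. For the algebras \eqref{list} we make this condition explicit, and show that it fails on an open cone.

In Section \ref{padic} we treat $p$-adic algebras, with no restriction on $p$. Induction through Levi subalgebras leaves unitary algebras and division algebras, which need separate arguments. Commutators in central simple algebras are studied in \cite{AR,RR}. We have not been able to consult \cite{RR}, and we claim no novelty for the mere surjectivity of the bracket in a $p$-adic division algebra.

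In Section \ref{groups} we pass to groups, by showing that $\Comm_G$ becomes $\comm_\gog$ after a local change of coordinates. This refines the corresponding step of \cite{DM}, and makes it reversible and valid over $p$-adic fields.

\section{Openness of the commutator map in a real semisimple Lie algebra}\label{real}

We fix a norm on $\gog$ and write $B_r$ for the closed ball of radius $r$. By bilinearity, $\comm_\gog$ is open at $(0,0)$ if and only if there is $c>0$ with
\begin{equation}\label{balls}
B_{crs}\subset\comm_\gog(B_r\times B_s)\qquad\text{for all }r,s>0.
\end{equation}
In particular openness implies surjectivity. Each of the two properties holds for a direct sum if and only if it holds for all summands.

Orthogonality refers to the Killing form $\kappa$. The space $[x,\gog]$ is the orthogonal of the centralizer of $x$. Thus, if $\goh$ is a Cartan subalgebra, then $\goh^\perp=[x,\gog]$ for any regular $x\in\goh$, and any other nondegenerate invariant form gives the same orthogonal.

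In this section and the next, $\gog$ is real semisimple, with Cartan involution $\theta$ and Cartan decomposition $\gok\oplus\gop$. We use the norm given by $-\kappa(x,\theta x)$, which is invariant under the compact group $K=\exp\ad\gok\subset\Int\gog$. Let $\goh$ be a $\theta$-stable Cartan subalgebra. Call a root $\alpha$ of $(\gog_\mC,\goh_\mC)$ \emph{admissible} if it is real, or compact imaginary, or complex and such that neither $\alpha+\bar\alpha$ nor $\alpha-\bar\alpha$ is a root.

\begin{lemma}\label{jacobi}
Every $z\in\gog$ has a $K$-conjugate whose orthogonal projection to $\goh$ is annihilated by all admissible roots.
\end{lemma}
\begin{proof}
Choose $z$ in its $K$-orbit so that its projection $w$ to $\goh$ has minimal norm, and let $\alpha$ be admissible. Let $\gos$ be the set of real points of the subalgebra generated by the root spaces of $\pm\alpha,\pm\bar\alpha$. It is $\theta$-stable, and isomorphic to $\gsl_2(\mR)$, $\su_2$ or $\gsl_2(\mC)$ in the three cases of the definition. We have an orthogonal decomposition $\goh=(\goh\cap\gos)\oplus\goh_\alpha$, where $\goh_\alpha=\goh\cap\ker\alpha$ centralizes $\gos$.

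Some $k\in\exp\ad(\gos\cap\gok)$ makes $k.z$ orthogonal to $\goh\cap\gos$. To see this, only the component of $z$ in $\gos$ matters. In the first two cases $\goh\cap\gos$ is a line in the plane $\gos\cap\gop$, or in the space $\su_2$, on which the group acts by all rotations. In the third case $\gos=\su_2\oplus\im\,\su_2$ and $\goh\cap\gos=\mC H$ with $H\in\su_2$. Writing the component of $z$ as $z_1+\im z_2$, we rotate until both $z_1$ and $z_2$ are orthogonal to $H$.

Since $k$ fixes $\goh_\alpha$ pointwise, the projection of $k.z$ to $\goh$ is the component of $w$ in $\goh_\alpha$. By minimality, $w\in\goh_\alpha$.
\end{proof}

Every Cartan subalgebra is conjugate under $\Int\gog$ to a $\theta$-stable one. A $\theta$-stable one is maximally split if and only if it has no noncompact imaginary roots, and any two such are $K$-conjugate \cite[Propositions 6.59, 6.61, 6.70]{Kna}. From now on $\goh$ is $\theta$-stable and maximally split, and $\goa=\goh\cap\gop$.

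\begin{lemma}\label{cayley}
If $z$ is orthogonal to a $\theta$-stable Cartan subalgebra, then $z\in K.\goh^\perp$. If $z$ is orthogonal to any Cartan subalgebra, then $z\in\Int\gog.\goh^\perp$.
\end{lemma}
\begin{proof}
Let $\goh'$ be a $\theta$-stable Cartan subalgebra orthogonal to $z$. Suppose it has a noncompact imaginary root $\alpha$, with corresponding subalgebra $\gos\simeq\gsl_2(\mR)$. The plane $\gos\cap\gop$ contains some $X\ne0$ orthogonal to $z$. Then $(\goh'\cap\ker\alpha)\oplus\mR X$ is a $\theta$-stable Cartan subalgebra orthogonal to $z$, with larger split part. Repeating this, we reach a maximally split one. The second claim follows from the first.
\end{proof}

\begin{prop}\label{Korbit}
Assume that the restricted root system of $\gog$ is reduced, or that $\gog$ is simple and not in the list \eqref{list}. Then $\gog=K.\goh^\perp$.
\end{prop}
\begin{proof}
In the reduced case we show that all roots are admissible, so that Lemma \ref{jacobi} gives the claim. Imaginary roots are compact. Let $\alpha$ be complex, with root vector $x_\alpha$. If $\alpha-\bar\alpha=\alpha+\theta\alpha$ were a root, it would be imaginary, with root vector $[x_\alpha,\theta x_\alpha]\in\gop_\mC$, hence noncompact. If $\alpha+\bar\alpha$ were a root, both $\alpha|_\goa$ and $2\alpha|_\goa$ would be restricted roots. Both are excluded.

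The simple algebras with nonreduced restricted root system are those in \eqref{list}, together with $\mathfrak{sp}_{m,n}$ for $m>n\ge1$ and $\mathfrak f_{4(-20)}$; see \cite[Appendix C]{Kna}. For the latter two, $\gok$ is semisimple and contains a Cartan subalgebra $\got$ of $\gog$. The compact roots have no common zero on $\got$ other than $0$, so Lemma \ref{jacobi}, applied to $\got$, gives $\gog=K.\got^\perp$. We conclude by Lemma \ref{cayley}.
\end{proof}

\begin{thm}\label{realopen}
If $\gog$ has no simple ideal of non-tube type, then $\comm_\gog$ is open at $(0,0)$.
\end{thm}
\begin{proof}
We may take $\gog$ simple. Fix a regular $x\in\goh$, so that $\ad_x$ is invertible on $\goh^\perp$. By Proposition \ref{Korbit}, any $z$ can be written as $k.[x,y]=[k.x,k.y]$ with $k\in K$ and $|y|\le C|z|$, where $C$ does not depend on $z$. Rescaling gives \eqref{balls}.
\end{proof}

\section{The image of the commutator map in a real semisimple Lie algebra}\label{image}

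Up to Theorem \ref{imagethm}, $\gog$ is one of the algebras \eqref{list}. We recall its structure from \cite{KW,Mo}. The algebra $\gog_\mC$ is simple, and $\gok$ contains a Cartan subalgebra $\got$ of $\gog$. The centre of $\gok$ is spanned by an element $Z$ with eigenvalues $\pm\im$ on $\gop_\mC$; a noncompact root is called positive if its value at $Z$ is $\im$. Let $\gamma_1,\dots,\gamma_r$ be Harish-Chandra's strongly orthogonal positive noncompact roots. They define commuting subalgebras $\gos_j\simeq\gsl_2(\mR)$. Take $Z_j\in\gos_j\cap\got$ with $\gamma_j(Z_j)=\im$, and $0\ne X_j\in\gos_j\cap\gop$. Let $\got^+$ be the span of the $Z_j$, and $\got^-\subset\got$ the common kernel of the $\gamma_j$. We may take $\goh=\got^-\oplus\goa$, where $\goa$ is the span of the $X_j$.

Moore's theorem says that the restrictions of the roots to $\got^+$ have the form
\begin{align*}
&\tfrac12(\gamma_i+\gamma_j)\ \text{ or }\ \tfrac12\gamma_j &&\text{for positive noncompact roots},\\
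&\tfrac12(\gamma_i-\gamma_j)\ \text{ or }\ \pm\tfrac12\gamma_j &&\text{for compact roots},
\end{align*}
where $i=j$ is allowed. The restrictions $\frac12\gamma_j$ do occur, as $\gog$ is of non-tube type. The Cayley transform fixes $\got^-$ pointwise and carries $\got^+_\mC$ to $\goa_\mC$, so it identifies the nonzero restrictions with the restricted roots. Put
$$\zeta=Z-Z_1-\dots-Z_r.$$
This element lies in $\got^-\subset\goh$, centralizes each $\gos_j$, and is orthogonal to each $Z_j$. A root takes the value $\pm\frac12\im$ at $\zeta$ if it restricts to some $\pm\frac12\gamma_j$, and the value $0$ otherwise. On positive noncompact roots the values are $0$ and $\frac12\im$. In particular $\zeta\ne0$.

\begin{prop}\label{criterion}
An element $z$ is orthogonal to some Cartan subalgebra if and only if $\kappa(z,g.\zeta)=0$ for some $g\in\Int\gog$.
\end{prop}
\begin{proof}
Necessity follows from Lemma \ref{cayley}, because $\zeta\in\goh$. For the converse we may assume $\kappa(z,\zeta)=0$. Let $\gol$ be the centralizer of $\zeta$, a $\theta$-stable reductive subalgebra containing $\goh$, and let $\gol'=[\gol,\gol]$. The roots take only the values $0,\pm1$ at $-2\im\,\zeta$. Choose simple roots for which this element is dominant. As the highest root involves all of them, exactly one is nonzero at $\zeta$. Hence $\gol=\mR\zeta\oplus\gol'$.

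The restricted roots of $\gol'$ correspond to nonzero forms $\frac12(\pm\gamma_i\pm\gamma_j)$, so they form a reduced system. The component of $z$ in $\gol$ lies in $\gol'$. By Proposition \ref{Korbit} for $\gol'$, an element of $\exp\ad(\gol'\cap\gok)$ makes this component orthogonal to $\goh$. The other component remains in $\gol^\perp\subset\goh^\perp$.
\end{proof}

\begin{lemma}\label{sign}
For every $g\in\Int\gog$ we have $\kappa(Z,g.\zeta)\le\kappa(\zeta,\zeta)<0$.
\end{lemma}
\begin{proof}
For $\eta\in\gok$ consider the quadratic form on $\gop$
$$q_\eta(X)=\kappa([X,[Z,X]],\eta)=-\kappa(X,\ad_Z\ad_\eta X).$$
The symmetric operator $-\ad_Z\ad_\eta$ on $\gop$ is the identity for $\eta=Z$, and has eigenvalues in $\{0,\frac12\}$ for $\eta=\zeta$. So $q_Z$ is positive definite and $q_\zeta\ge0$. Since $K$ fixes $Z$, also $q_{k.\zeta}\ge0$ for all $k\in K$. Now $[X_j,[Z,X_j]]=[X_j,[Z_j,X_j]]=-b_jZ_j$ for some $b_j\in\mR$. From $q_Z(X_j)>0$ we get $b_j>0$, and then from $q_{k.\zeta}(X_j)\ge0$ we get $\kappa(Z_j,k.\zeta)\le0$.

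Write $g=k'\exp(\ad_X)k$ with $k,k'\in K$ and $X=\sum\tau_jX_j\in\goa$. As $\ad_{X_j}^2Z_j=b_jZ_j$, the component of $\exp(-\ad_X)Z$ in $\gok$ is $Z+\sum(\cosh(\tau_j\sqrt{b_j})-1)Z_j$. Therefore
$$\kappa(Z,g.\zeta)=\kappa(\exp(-\ad_X)Z,k.\zeta)\le\kappa(Z,k.\zeta)=\kappa(Z,\zeta)=\kappa(\zeta,\zeta).\qedhere$$
\end{proof}

\begin{lemma}\label{cone}
The convex cone $\mathcal C=\{z:\kappa(z,g.\zeta)\le0\text{ for all }g\in\Int\gog\}$ is the closure of its interior, and this interior contains no bracket.
\end{lemma}
\begin{proof}
The cone is closed and invariant, and it contains $Z$. Its span is thus a nonzero ideal, hence all of $\gog$, which proves the first claim. At an interior point all the defining inequalities are strict, so by Proposition \ref{criterion} such a point is not of the form $[x,y]$ with $x$ regular semisimple. The preimage of the interior under $\comm_\gog$ is then an open set which misses a dense set of pairs, so it is empty.
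\end{proof}

\begin{thm}\label{imagethm}
Let $\gog$ be any real semisimple Lie algebra. An element of $\gog$ is a bracket if and only if it is orthogonal to some Cartan subalgebra.
\end{thm}
\begin{proof}
Sufficiency is clear. We prove necessity by induction on $\dim\gog$. We may assume that $\gog$ is simple and, by Proposition \ref{Korbit}, of non-tube type. Let $z=[x,y]$, and let $\mathfrak c$ be the common centralizer of $x$ and $y$.

Suppose first that $\mathfrak c=0$. The differential of $\comm_\gog$ at $(x,y)$ has image $[x,\gog]+[y,\gog]=\mathfrak c^\perp=\gog$. So a whole neighbourhood of $z$ consists of brackets, and Lemma \ref{cone} shows that $\pm z\notin\mathcal C$. The function $g\mapsto\kappa(z,g.\zeta)$ therefore takes both signs on the connected group $\Int\gog$. It has a zero, and Proposition \ref{criterion} applies.

Suppose now that $\mathfrak c\ne0$. We claim that there is a semisimple $H\ne0$, with centralizer $\gol$, such that
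$$z\in[x_0,y_0]+\gol^\perp\qquad\text{for some }x_0,y_0\in\gol.$$
Since $\mathfrak c$ is stable under Jordan decomposition, it contains a nonzero element which is semisimple or nilpotent. If it is semisimple, we take it as $H$. If it is nilpotent, we take the neutral element $H$ of an $\gsl_2$-triple through it. In this case $x$ and $y$ lie in the sum of the eigenspaces of $\ad_H$ with nonnegative eigenvalue, and we let $x_0,y_0$ be their components of eigenvalue zero. This proves the claim.

Write $\gol=\goz\oplus\gol'$, with $\goz$ central and $\gol'$ semisimple. The element $[x_0,y_0]$ is a bracket in $\gol'$. By induction it lies in $[x',\gol']$ for a regular element $x'$ of some Cartan subalgebra $\goh'$ of $\gol'$. Then $\goz\oplus\goh'$ is a Cartan subalgebra of $\gog$ which centralizes $x'$ and is contained in $\gol$. Hence it is orthogonal to $z$.
\end{proof}

\begin{cor}\label{nontube}
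If $\gog$ is of non-tube type, then $z$ is a bracket if and only if $\kappa(z,g.\zeta)=0$ for some $g\in\Int\gog$. In particular no nonzero multiple of $Z$ is a bracket.
\end{cor}

For example, in $\su_{m,n}$ with $m>n$ the conjugates of $\zeta$ are the elements $\frac12\im\,(P_W-\frac{m-n}{m+n})$, where $P_W$ is the orthogonal projection to a positive definite subspace $W$ of dimension $m-n$. So $z$ is a bracket exactly when $\Tr(P_Wz)=0$ for one such $W$.

\section{Openness of the commutator map in a $p$-adic semisimple Lie algebra}\label{padic}

In this section $\gog$ is semisimple over a finite extension $F$ of $\mQ_p$. We repeatedly use that a quadratic form over $F$ in at least five variables has a nontrivial zero, so that a nondegenerate one in four variables represents every element of $F$.

Call a subset of $\gog$ \emph{controlled} if it lies in $\comm_\gog(B_R\times B_R)$ for some $R$. Openness at $(0,0)$ means that $B_1$ is controlled. By scaling, and by compactness of $\{|p|\le|z|\le1\}$, it suffices for this that every sequence with a nonzero limit have a controlled subsequence.

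\begin{lemma}\label{levi}
Let $c\in\gog$ be semisimple, let $\gol$ be its centralizer and $\goz$ the centre of $\gol$. Assume that the commutator map of $\gol'=[\gol,\gol]$ is open at $(0,0)$. If $\mathcal K\subset\Aut\gog$ is compact, then every bounded subset of $\mathcal K.\goz^\perp$ is controlled.
\end{lemma}
\begin{proof}
It is enough to treat a bounded subset of $\goz^\perp=\gol'\oplus\gol^\perp$. Its elements have the form $[x,y]+z'$, with $x,y\in\gol'$ and $z'\in\gol^\perp$ bounded. Since $\ad_c$ is invertible on $\gol^\perp$, for a fixed large $\lambda\in F$ all the operators $\ad_{x+\lambda c}$ are invertible on $\gol^\perp$, with uniformly bounded inverses. Now
$$[x,y]+z'=[x+\lambda c,\ y+\ad_{x+\lambda c}^{-1}z'].\qedhere$$
\end{proof}

The next two lemmas deal with unitary algebras. Let $E/F$ be a quadratic extension, with norm $\Nm$, and fix $\iota\in E^*$ with $\bar\iota=-\iota$. Let $h$ be a nondegenerate Hermitian form on $E^n$. We abbreviate $h(v,v)$ to $h(v)$.

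\begin{lemma}\label{su3}
If $n=3$, the commutator map of $\gog=\su(h)$ is open at $(0,0)$.
\end{lemma}
\begin{proof}
Nondegenerate Hermitian forms in at least two variables represent all of $F$. So we can choose an orthogonal basis, with $h(v)=\sum h_j\Nm(v_j)$, such that $h_1/h_2$ is not a norm. Let $U\subset\gog$ be the six-dimensional space of matrices with zero diagonal.

Every nonzero $x\in U$ has minimal polynomial of degree three. Otherwise $x-\mu$ has rank one, where $\mu$ is the unique multiple eigenvalue of $x$. By uniqueness, $\mu\in E$ and $\bar\mu=-\mu$. Thus $x-\mu$ is skew-adjoint, and equals $w\mapsto\beta h(w,v)v$ for some $\beta\ne0$ and $v\ne0$. As $x$ has zero diagonal, $h_j\Nm(v_j)$ is independent of $j$, and so nonzero. This contradicts the choice of $h_1/h_2$.

Let $z\in\gog$. The equation $\Tr(zx)=0$ defines an $F$-subspace of $U$ of dimension at least five, on which $x\mapsto\iota\Tr(zx^2)$ is an $F$-valued quadratic form. Take a zero $x$ with $|x|=1$, using a sup norm on $U$. The centralizer of $x$ is contained in $E[x]$, so it is orthogonal to $z$, and $z=[x,y]$ for some $y$. Since $\ad_x$ has constant rank on the compact set $\{x\in U:|x|=1\}$, we can choose $|y|\le C|z|$ with $C$ independent of $z$.
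\end{proof}

\begin{lemma}\label{herm}
Assume that the Witt index of $h$ is at most $n-3$, with $n\ge4$. Let $A_i$ be Hermitian forms converging to a form $A$ which is not a multiple of $h$. After passing to a subsequence, there are vectors $v_i\to v$ with $A_i(v_i)=0$ and $h(v)\ne0$.
\end{lemma}
\begin{proof}
Each Hermitian form is diagonal in a basis taken from a fixed compact set of bases. Indeed, if a unit vector maximizes the absolute value of a nonzero form, then by polarization the projection to its orthogonal complement is uniformly bounded, and we can continue in that complement. We may therefore assume that $A_i=\sum a_j\Nm(\xi_j)$ in coordinates $\xi_j$ that converge with $i$, where the $a_j$ depend on $i$ and $|a_1|\ge|a_2|\ge\cdots$. We work in these coordinates, and evaluate $h$ in the limiting ones. Note that $a_1$ stays away from $0$. Along a subsequence, one of the following three cases holds.

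\emph{The coefficient $a_3$ stays away from $0$.} Then $A$ has rank at least six as a quadratic form over $F$. It defines a geometrically irreducible quadric with a smooth $F$-point, so the smooth $F$-points are Zariski dense in it. One of them has $h(v)\ne0$, and it deforms to zeros of the $A_i$.

\emph{We have $a_3=o(a_2)$, possibly with $a_2=a_3=0$.} The subspace $\xi_1=\xi_2=0$ is not totally isotropic, so it contains $v$ with $h(v)\ne0$. Then $A_i(v)=o(a_2)$. The equation
$$a_1\Nm(\xi_1)+a_2\Nm(\xi_2)=-A_i(v)$$
is solvable. Scaling its three coefficients by squares reduces it to one of finitely many equations, which shows that it has solutions with $\xi_1,\xi_2\to0$. We use them as the first two coordinates of $v_i$, and keep the others of $v$.

\emph{We have $a_3\to0$, while $a_3/a_2$ stays away from $0$.} Then $a_2\to0$. We may assume that the class of $a_2/a_1$ modulo norms is constant, and that $A_i/a_2$ converges on the subspace $\xi_1=0$ to a form $A'$, of rank at least two. The vectors $v$ of this subspace for which $-A'(v)a_2/a_1$ is a nonzero norm form a nonempty open set. One of them has $h(v)\ne0$. For large $i$ we get $-A_i(v)/a_1=\Nm(\xi_1)$ with $\xi_1\to0$, and we use this $\xi_1$ as the first coordinate of $v_i$.
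\end{proof}

For division algebras we need a fact about finite fields.

\begin{lemma}\label{finite}
Let $k_0\subset k_1\subset k_2$ be finite fields of characteristic $p$, with $\ell=[k_2:k_1]$ prime and $[k_2:k_0]\ne2,4$. For each $\nu\in k_1^*$ there is $c\in k_2\setminus k_1$ with $\Tr_{k_2/k_0}(c)=0$ and $\Nm_{k_2/k_1}(c)\in k_0^*\nu$.
\end{lemma}
\begin{proof}
Put $q=|k_0|$ and $Q=|k_1|=q^d$. First let $\ell$ be odd, and let $V=\ker\Tr_{k_2/k_1}$, a $k_1$-space of dimension $\ell-1\ge2$. Scaling by $k_1^*$ multiplies norms by $\ell$-th powers. So it suffices to find $c\in V\setminus k_1$ with norm in $\nu(k_1^*)^\ell$. If $\ell\nmid Q-1$, any $c\in V\setminus k_1$ will do. If $\ell\mid Q-1$, then $V\cap k_1=0$. For a character $\chi$ of $k_1^*$ of order $\ell$, the character $\chi\circ\Nm$ is nontrivial. Expanding the indicator function of $V$ in additive characters, we write $\sum_{c\in V\setminus0}\chi(\Nm c)$ as $1/Q$ times a sum of $Q-1$ Gauss sums, each of modulus $Q^{\ell/2}$. The number of suitable $c$ is thus at least
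$$\frac{Q-1}{\ell}\Big(1+Q+\dots+Q^{\ell-2}-(\ell-1)Q^{(\ell-2)/2}\Big),$$
which is positive by the inequality of arithmetic and geometric means.

Now let $\ell=2$, so that $d\ge3$, and let $V=\ker\Tr_{k_1/k_0}$. We need $t\in V$ and $\lambda\in k_0^*$ such that $T^2-tT+\lambda\nu$ is irreducible over $k_1$.

Suppose $p$ is odd. If some $-\lambda\nu$ is not a square in $k_1$, take $t=0$. Otherwise $k_0$ consists of squares, so $d$ is even and $d\ge4$. Let $\chi$ be the quadratic character of $k_1$. Weil's bound \cite[Chapter II]{Sch} gives $|\sum_{t\in k_1}\chi(t^2-4\nu)\psi(t)|\le2\sqrt Q$ for every additive character $\psi$. Averaging over those $\psi$ that are trivial on $V$, we obtain
$$\sum_{t\in V}\chi(t^2-4\nu)\le2q^{d/2}<q^{d-1}-2=|V|-2.$$
Hence some $t^2-4\nu$ with $t\in V$ is not a square, and we take $\lambda=1$.

Suppose $p=2$, and write $\nu=\mu^2$. For $t\ne0$ our polynomial is irreducible exactly when $\lambda\nu/t^2$ has absolute trace $1$. Such a $\lambda\in k_0^*$ exists as soon as $\Tr_{k_1/k_0}(\mu/t)\ne0$. If this failed for all $t\in V\setminus0$, the polynomials
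$$\sum_{i=0}^{d-1}\mu^{q^i}T^{q^{d-1}-q^i}\qquad\text{and}\qquad\sum_{i=0}^{d-1}T^{q^i-1},$$
of degree $q^{d-1}-1$, would have $q^{d-1}-1$ common roots, and so would be proportional. But the first involves the positive even exponent $q^{d-1}-q$, and the second involves no such exponent.
\end{proof}

\begin{lemma}\label{division}
Let $D$ be a central division algebra over $F$ of degree $n\ge2$, and let $z\in D$ have $\Trd z=0$. Then $\Trd(zF')=0$ for some subfield $F'\supsetneq F$ of $D$.
\end{lemma}
\begin{proof}
If $n=2$, take $F'=F(u)$, where $u\ne0$ and $\Trd u=\Trd(zu)=0$. If $n=4$, the centralizer of a quadratic subfield $F''$ is a quaternion algebra over $F''$. Its pure quaternions $u$ with $\Trd(zu)=0$ form an $F$-space of dimension at least five. On it $u^2\in F''$, and the condition $u^2\in F$ is a single quadratic equation over $F$. A nonzero solution gives $F'=F(u)$. From now on $n\ne2,4$.

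Write $D=\bigoplus_{j=0}^{n-1}L\pi^j$. Here $L/F$ is unramified of degree $n$, conjugation by $\pi$ induces a generator $\sigma$ of its Galois group, and $\pi^n$ is a uniformizer of $F$. Normalize the valuation by $\val\pi=1$, so that $\val F^*=n\mZ$. The reduced trace is $\Tr_{L/F}$ on $L$, and vanishes on $L\pi^j$ when $n\nmid j$. In particular $\val\Trd x\ge\val x$.

Let $M$ be the maximal unramified subextension of $F(z)/F$, of degree $e$. After a conjugation, $M\subset L$. If $z\in M$, take $F'=F(\pi)$. Otherwise write $z=z_1+z_0$, where $z_1$ is an element of $M$ nearest to $z$, and let $m=\val z_0$. The element $z_0$ lies in the centralizer $C=\bigoplus_{e\mid j}L\pi^j$ of $M$, so $e\mid m$. Also $n\nmid m$: otherwise $z_0\pi^{-m}$ would be a unit of $F(z)$, which has the same residue field as $M$, and $z_1$ could be improved. Choose a prime $\ell$ dividing $n/e$, and put $n'=n/\ell$. Let $k_0\subset k_1\subset k_2$ be the residue fields of $F$, of the fixed field of $\sigma^{n'}$, and of $L$.

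Consider elements $u=b\pi^{m'}$, where $m'$ is a multiple of $n'$ but not of $n$, and $b\in L$ is the Teichm\"uller lift of some $\bar b\in k_2$ with $\Nm_{k_2/k_1}\bar b\in k_0^*$. They satisfy $u\in C$, $u\notin F$ and $u^\ell\in F$. We look for one such that
\begin{enumerate}
\item[(i)] $\val\Trd(z_0u^j)>m+jm'$ for $0<j<\ell$;
\item[(ii)] $\val[z_0,u]=m+m'$.
\end{enumerate}
Let $\bar a\in k_2^*$ be the residue of $z_0\pi^{-m}$. Condition (ii) says that $\bar a\,\sigma^m(\bar b)\ne\bar b\,\sigma^{m'}(\bar a)$, and (i) is automatic for those $j$ with $n\nmid m+jm'$.

If $n'\nmid m$, take $m'=n'$, so that (i) holds. If (ii) failed for all $\bar b$ of norm one, including $\bar b=1$, then $\sigma^m$ would fix all of them. There are more than $|k_2|^{1/2}$ such elements, too many for a proper subfield. If $n'\mid m$, take $m'=m$ and $\bar b=\bar a/c$, with $c$ given by Lemma \ref{finite} for $\nu=\Nm_{k_2/k_1}\bar a$. Then (ii) holds because $c\notin k_1$. In (i) only $j=\ell-1$ matters, and there $\Trd(z_0u^{\ell-1})=u^\ell\Trd(z_0u^{-1})$, where $\Trd(z_0u^{-1})$ has residue $\Tr_{k_2/k_0}c=0$.

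We now conjugate $z_0$ by elements of $C^*$, keeping its leading term. Let $y$ be such a conjugate which satisfies (i), and put
$$\delta=\min_{0<j<\ell}\big(\val\Trd(yu^j)-m-jm'\big)>0.$$
Suppose that $\delta$ is finite and is attained at $j$. Then $n$ divides $m+jm'+\delta$, and it does not divide $m+im'+\delta$ for any other $i$ with $0<i<\ell$. By (ii), conjugation by $u$ moves the leading term of $y$. Since $u^\ell$ is central and $\ell$ is prime, so does conjugation by $u^j$, and hence $\val[y,u^j]=m+jm'$. As $L/F$ is unramified, there is $a\in L$ with $\Tr_{L/F}a=-\Trd(yu^j)$ and $\val a=m+jm'+\delta$. Set
$$w=a\,[y,u^j]^{-1}\in C,\qquad y'=(1+w)y(1+w)^{-1}.$$
Then $\val w=\delta$ and, up to terms of valuation at least $m+im'+2\delta$,
$$\Trd(y'u^i)\equiv\Trd(yu^i)+\Trd(w[y,u^i]).$$
For $i=j$ the right-hand side is zero. For $i\ne j$ its valuation is at least $m+im'+\delta$ and is a multiple of $n$, so the inequality is strict. Replacing $y$ by $y'$ therefore increases $\delta$.

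In the limit we obtain $g\in C^*$ with $\Trd(gz_0g^{-1}u^j)=0$ for $0<j<\ell$. Moreover $g$ commutes with $z_1$, and $\Trd(z_1u^j)=0$ because $n\nmid jm'$. Together with $\Trd z=0$, this shows that $F'=F(g^{-1}ug)$ works.
\end{proof}

\begin{thm}\label{padicopen}
For every semisimple Lie algebra $\gog$ over a $p$-adic field, $\comm_\gog$ is open at $(0,0)$.
\end{thm}
\begin{proof}
We argue by induction on $\dim_{\mQ_p}\gog$, so that Lemma \ref{levi} applies to every semisimple $c\ne0$. We may assume that $\gog$ is simple and, replacing $F$ by its centroid, absolutely simple. By the classification over $p$-adic fields \cite[Table II]{Ti}, one of the following holds:
\begin{enumerate}
\item[(a)] $\gog$ has a parabolic subalgebra which is maximal over the algebraic closure;
\item[(b)] $\gog=\su(h)$, with $n\ge3$ and Witt index less than $n/2$;
\item[(c)] $\gog=\gsl_1(D)$ for a central division algebra $D$.
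\end{enumerate}
Indeed, (a) means that the Tits index has a distinguished vertex fixed by the Galois group. For inner forms this just means isotropy, which fails only in case (c). Outer forms of type $A$ are the algebras $\su(h)$, and the middle vertex is distinguished when the Witt index is $n/2$. In type ${}^2D_n$ with $n\ge4$, the first or the second vertex is distinguished. The trialitarian forms and ${}^2E_6$ are quasi-split.

In case (a), a Levi factor is the centralizer of an element $c$ which spans its centre and for which $\ad_c$ has integer eigenvalues. Take $w\ne0$ with $[c,w]=jw$ and $j\ne0$. Let $z_i\to z\ne0$. The images of $w$ under $\Aut\gog$ span a nonzero ideal, so after moving the pair $(c,w)$ we may assume $\kappa(z,w)\ne0$. For large $i$, the element $z_i$ is then orthogonal to $c-jt_iw=\exp(t_i\ad_w)c$ for a bounded sequence $t_i\in F$. Lemma \ref{levi} gives a controlled subsequence.

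In case (b) we may assume $n\ge4$, by Lemma \ref{su3}. The Witt index is then at most $n-3$. For $h(v)\ne0$, let $P_v$ be the orthogonal projection to $Ev$. The element $c_v=\iota(P_v-1/n)$ spans the centre of its centralizer, and is orthogonal to $z$ exactly when $h(zv,v)=0$. Let $z_i\to z\ne0$, and apply Lemma \ref{herm} to the forms $\iota^{-1}h(z_i\,\cdot\,,\cdot)$; their limit is not a multiple of $h$, since $z$ is not a scalar. Along a subsequence, $z_i$ is orthogonal to $c_{v_i}$, where $v_i\to v$ and $h(v)\ne0$. The orbit of the line $Ev$ under the unitary group is open, so for large $i$ we have $c_{v_i}=g_i.c_v$ with $g_i\to\id$. Again Lemma \ref{levi} applies.

In case (c), the subfields of $D$ containing $F$ fall into finitely many conjugacy classes. This follows from the Skolem--Noether theorem, because $F$ has finitely many extensions of each degree. Each subfield $F'\ne F$ is generated by some $c\in\gog$, and the centre of the centralizer of $c$ in $\gog$ is $F'\cap\gog$. The group $\mathcal K=D^*/F^*$ is compact. By Lemma \ref{division}, $\gog$ is a finite union of sets $\mathcal K.(F'\cap\gog)^\perp$, so $B_1$ is controlled by Lemma \ref{levi}.
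\end{proof}

\section{Openness of the commutator map in a Lie group}\label{groups}

Let $G$ be any Lie group over a local field of characteristic zero, with Lie algebra $\gog$. For real groups, D'Andrea and Maffei \cite{DM} deduce the openness of $\Comm_G$ from that of $\comm_\gog$ by means of a formula of Rouvi\`ere. We use instead Artin's approximation theorem \cite[Theorem 1.2]{Ar}. It says that, over a valued field of characteristic zero, a system of convergent power series equations which has a solution in formal series without constant term also has a solution in convergent series without constant term. The formal step below is the usual construction of a symplectic expansion, as in \cite{Ma}.

\begin{prop}\label{normal}
There are analytic maps $M,N$ from a neighbourhood of $(0,0)\in\gog\times\gog$ to $\End\gog$, vanishing at $(0,0)$, such that $X=x+M(x,y)x$ and $Y=y+N(x,y)y$ satisfy
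$$\Comm_G(\exp X,\exp Y)=\exp[x,y].$$
\end{prop}
\begin{proof}
By the Baker--Campbell--Hausdorff formula, the map
$$\Gamma(x,y)=\log\Comm_G(\exp x,\exp y)$$
is given near the origin by a convergent Lie series, with rational coefficients and lowest term $[x,y]$. We first solve $\Gamma(X,Y)=[x,y]$ in the completed free Lie algebra on $x,y$, starting from $X=x$ and $Y=y$. Suppose that the error $\Gamma(X,Y)-[x,y]$ has lowest term $R$, of degree $d+1\ge3$. Write $R=[P,y]+[x,Q]$, with $P,Q$ Lie polynomials of degree $d$. Replacing $X,Y$ by $X-P,Y-Q$ removes $R$ and otherwise changes only terms of higher degree. This process converges formally.

A nonzero Lie monomial of degree at least two involves both $x$ and $y$. So, evaluated on $\gog$, our solution has the form $X=x+Mx$, $Y=y+Ny$, where $M,N$ are matrices of formal series without constant term. Apply Artin's theorem to the system $\Gamma(x+Mx,y+Ny)=[x,y]$, whose unknowns are the entries of $M$ and $N$.
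\end{proof}

\begin{thm}\label{transfer}
For all sufficiently small $r,s>0$,
\begin{align*}
\exp\comm_\gog(B_{r/2}\times B_{s/2})&\subset\Comm_G(\exp B_r\times\exp B_s)\\
&\subset\exp\comm_\gog(B_{2r}\times B_{2s}).
\end{align*}
In particular $\Comm_G$ is open at $(\id,\id)$ if and only if $\comm_\gog$ is open at $(0,0)$.
\end{thm}
\begin{proof}
The map $(x,y)\mapsto(X,Y)$ of Proposition \ref{normal} is tangent to the identity at the origin, so it is a local homeomorphism there. On a small enough neighbourhood we have $\frac12|x|\le|X|\le2|x|$ and $\frac12|y|\le|Y|\le2|y|$. The two inclusions follow. The last claim holds because $\exp$ is a local homeomorphism at $0$.
\end{proof}

Combining this with Theorems \ref{realopen} and \ref{padicopen}, Corollary \ref{nontube} and \eqref{balls}, we obtain the result announced in the Introduction.

\begin{cor}
Let $G$ be a real or $p$-adic Lie group with semisimple Lie algebra $\gog$. The following are equivalent:
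\begin{enumerate}
\item $\Comm_G$ is open at $(\id,\id)$;
\item $\comm_\gog$ is open at $(0,0)$;
\item $\comm_\gog$ is surjective;
\item $G$ is $p$-adic, or $G$ is real and $\gog$ has no simple ideal in the list \eqref{list}.
\end{enumerate}
If they hold, there are constants $c,C>0$ such that, for all small $r,s>0$,
$$\exp B_{crs}\subset\Comm_G(\exp B_r\times\exp B_s)\subset\exp B_{Crs}.$$
If they fail, let $Z$ span the centre of a maximal compact subalgebra of an ideal of non-tube type. There is then a neighbourhood $U$ of $\id$ such that $\exp(tZ)\notin\Comm_G(U\times U)$ for all small $t\ne0$.
\end{cor}

\end{document}
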